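\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\lgc}[1]{\mathsf{#1}}
\newcommand{\back}{\backslash}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Consistency and tabularity of substructural logics]{Consistency and tabularity of substructural logics are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finitely axiomatized substructural logic is consistent, or whether finitely many equations hold in some nontrivial residuated lattice. The same is true for commutative semilinear structures. Tabularity is undecidable over involutive monoidal t-norm logic and over the relevance logic $\lgc{R}$, and over the former one cannot even recognize classical logic. The proofs use simple residuated lattices in which almost every element generates a copy of arithmetic.

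For the basic logics without contraction we obtain a complete classification. The only finitely axiomatizable extensions whose axiomatizations can be recognized are the base logic and, in the presence of weakening, the inconsistent logic. A Rice theorem follows for all properties that imply decidability.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The problem of recognizing a propositional logic from its axioms goes back to Tarski. Linial and Post \cite{LP49} proved it unsolvable for classical logic, and Kuznetsov \cite{Ku63} did so for every superintuitionistic calculus. Their arguments use the freedom to write down extremely weak calculi, and the situation changes when the axioms are added to a fixed base logic. Over intuitionistic logic one can decide whether a new axiom gives a consistent logic, classical logic, or a tabular logic (the logic of a finite algebra); see \cite{Ma72,CZ97}. Tabularity remains decidable over Johansson's minimal logic \cite{MY16}. On the other hand, consistency is undecidable for bimodal logics \cite{Th82}, and Chagrov showed that tabularity and many other properties are undecidable for normal modal logics \cite[Chapter 17]{CZ97}. Recent work on modal and tense logics includes \cite{Ta25,CT26}.

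Here we consider these problems for substructural logics, that is, for the axiomatic extensions of the Full Lambek calculus $\lgc{FL}$. The decision procedures just mentioned depend on there being only finitely many maximal consistent logics and finitely many pretabular ones, and this is known to fail in the substructural setting. There are continuum many minimal varieties of residuated lattices \cite{Ga05}, even commutative semilinear ones \cite{Ho12}. The relevance logic $\lgc{R}$ has uncountably many pretabular extensions \cite{Sw08}, and infinitely many semilinear ones \cite{FR24}. These results exclude the usual algorithms, but not the existence of some algorithm. Nor is that excluded by the known undecidable substructural logics, such as those of \cite{GS22}: undecidable calculi exist over intuitionistic logic as well. To our knowledge, the consistency problem over $\lgc{FL}$ and $\lgc{FL_e}$, and the tabularity problem over $\lgc{FL_{ew}}$ and $\lgc{R}$, have remained open.

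We show that all of these problems are undecidable (Theorems \ref{thm:consistency}, \ref{thm:tabularity} and \ref{thm:R}). We also obtain a finitely axiomatizable consistent logic none of whose consistent extensions is decidable. For ten basic logics without contraction, including $\lgc{FL}$, $\lgc{FL_e}$, $\lgc{FL_w}$, $\lgc{FL_{ew}}$ and multiplicative-additive linear logic, we determine exactly which finitely axiomatizable extensions can be recognized from their axioms. We also determine which properties are decidable among those that imply decidability of the logic (Corollary \ref{cor:rice}).

The proofs rest on two constructions. The first is a variant of the rotations of \cite{Je03,GR04}. It produces simple chains in which all but a few elements generate a copy of the natural numbers. The second combines one of these chains with an arbitrary countermodel, which is reproduced only up to a small error. Approximations of this kind were used by Kowalski and Ono to rule out splittings \cite{KO00}; see also \cite{DKT}. The final reduction follows the pattern of Chagrov's method, in which an axiom defines a prescribed logic exactly when a computation halts.

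\medskip
Let us fix our terminology, referring to \cite{GJKO} for background. An \emph{FL-algebra} $\alg A=(A,\land,\lor,\cdot,\back,/,1,0)$ consists of a lattice, a monoid, an arbitrary constant $0$, and two divisions satisfying
$$xy\le z \iff y\le x\back z \iff x\le z/y.$$
Omitting $0$ gives a \emph{residuated lattice}. We write $x\to y$ for $x\back y$, even in the non-commutative case, and $\neg x$ for $x\to 0$. Multiplication binds more strongly than the other binary operations. An algebra is \emph{bounded} if it has a least element $\bot$ and a greatest element $\top$; these are not part of the signature. In that case $\bot$ is absorbing for multiplication.

Terms are also called \emph{formulas}. An algebra \emph{validates} $\varphi$ if $1\le\varphi$ under every assignment, and \emph{refutes} $\varphi$ otherwise. A variable is valid only in trivial algebras, since $1\le x$ and $1\le x\to 1$ imply $x=1$. A \emph{logic} is the set of formulas valid in a variety of FL-algebras, whose members are its \emph{models}. We write $\Lambda+\varphi$ for the least logic containing $\Lambda$ and $\varphi$. Every logic is determined by its subdirectly irreducible (s.i.) models. It is \emph{consistent} if it has a nontrivial model. By J\'onsson's Lemma, it is tabular iff there is a finite bound on the size of its s.i.\ models.

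The subscripts $\lgc e,\lgc c,\lgc i,\lgc o$ refer to the identities $xy=yx$, $x\le x^2$, $x\le 1$ (integrality) and $0\le x$, respectively, and $\lgc w$ (weakening) abbreviates $\lgc{io}$. Adding $\neg\neg x=x$ to $\lgc{FL_e}$ and $\lgc{FL_{ew}}$ gives $\lgc{InFL_e}$, which is multiplicative-additive linear logic without the additive constants, and $\lgc{InFL_{ew}}$. The logics of the totally ordered models of $\lgc{FL_e}$, $\lgc{InFL_e}$, $\lgc{FL_{ew}}$ and $\lgc{InFL_{ew}}$ are $\lgc{UL}$, $\lgc{IUL}$, $\lgc{MTL}$ and $\lgc{IMTL}$. A \emph{De Morgan monoid} is a distributive model of $\lgc{InFL_e}$ satisfying $x\le x^2$; the corresponding logic is $\lgc{R^t}$. By a \emph{basic contraction-free logic} we mean $\lgc{InFL_e}$, $\lgc{InFL_{ew}}$, or $\lgc{FL}_S$ with $S\subseteq\{\lgc e,\lgc i,\lgc o\}$. We use three standard facts \cite{BT03,GJKO}.

\begin{enumerate}
\item[(F1)] Each basic contraction-free logic is decidable, and each of its non-theorems is refuted in a bounded model.
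\item[(F2)] Call a submonoid of $A^-=\{a\in A:a\le 1\}$ a \emph{normal filter} if it is closed upwards in $A^-$ and closed under the conjugates $a\mapsto(z\back az)\land 1$ and $a\mapsto (za/z)\land 1$, for $z\in A$. The lattice of normal filters is isomorphic to the congruence lattice of $\alg A$.
\item[(F3)] If $\alg A$ is commutative, then $\gamma(x)=\neg\neg x$ is a closure operator with image $\{\neg x:x\in A\}$. The image carries a model $\alg A_{\neg\neg}$ of $\lgc{InFL_e}$, with $\land$, $\to$ and $0$ as in $\alg A$, with join $\gamma(x\lor y)$, product $\gamma(xy)$ and unit $\gamma(1)$. Moreover, $\gamma(\gamma(x)\gamma(y))=\gamma(xy)$ and $\gamma(x)\to\gamma(y)=x\to\gamma(y)$.
\end{enumerate}

Finally, a nontrivial algebra is called \emph{$p$-simple} if $a^p$ is its least element for every $a<1$. By (F2), such an algebra is simple. Throughout the paper $p=2h+1$ denotes a prime with $p\ge 13$.

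\section{Rotating a graded chain}\label{sec:chains}

In this section we build an integral chain and a square-increasing chain. Both come from one graded monoid, and we treat them together.

\subsection{Two orders on a graded monoid}

For $r,s\in\NN$ let $r\circ s=rs+r+s$. Let $G$ consist of an element $1$ of \emph{degree} $0$ and, for $i\ge1$ and $r\in\NN\cup\{\infty\}$, an element $[i,r]$ of degree $i$. We define a commutative multiplication with unit $1$ by setting, for $r,s\in\NN$,
\begin{equation}\label{eq:G}
[1,r][1,s]=[2,r\circ s],\qquad [1,r][5,s]=[6,r+s],\qquad [3,0][3,0]=[6,1],
\end{equation}
and $[i,r][j,s]=[i+j,\infty]$ in all remaining cases. A product of two non-units has even degree or has index $\infty$, so it does not occur as a factor in \eqref{eq:G}. Therefore every product of three non-units has index $\infty$, and multiplication is associative.

We order the elements of each degree $i\geq 1$ by $[i,0]>[i,1]>\dots>[i,\infty]$. The greatest element of degree $i$ is denoted by $t_i$, so $t_0=1$. There are two natural extensions to a total order: in $G^-$ elements of higher degree are smaller, and in $G^+$ they are larger. Degrees add under multiplication and the operations $+$ and $\circ$ are monotone, so multiplication preserves both orders.

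Let $x\Rightarrow y$ be the greatest $z$ with $xz\le y$. In $G^-$ it always exists, because $xy\le y$ and every nonempty subset has a maximum. In $G^+$ it exists iff $x\le y$, because every nonempty subset of bounded degree has a maximum. In either case its degree is at most that of $y$. For $G^+$ we adjoin a new least element $\bot$, and put $x\Rightarrow y=\bot$ when $x>y$, including when $y=\bot$. In both orders we then have
$$x\Rightarrow(y\Rightarrow z)=xy\Rightarrow z.$$
Let $\iota=1$ in the case of $G^-$ and $\iota=\bot$ in the case of $G^+$. Then $x\Rightarrow y=\iota$ whenever $\deg x>\deg y$. With the convention that $t_j=\iota$ for $j<0$, comparison of degrees gives
\begin{equation}\label{eq:tops}
x\Rightarrow t_j=t_{j-\deg x}\qquad\text{for all }x\in G,\ j\in\mathbb Z.
\end{equation}

\subsection{The construction}

Let $H=\{x\in G:\deg x\le h\}$, with either of the two orders, and let $H'=\{x':x\in H\}$ be a disjoint copy with the reverse order. We form the chains
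$$C^-:\quad H'<H,\qquad\qquad C^+:\quad \bot<H<H'<\top,$$
using the order of $G^-$ in the first and that of $G^+$ in the second. Setting $x''=x$ and $\bot'=\top$ makes $'$ an order-reversing involution on each. Let $0=1'$ and $\omega=\iota'$; thus $\omega=0$ in $C^-$ and $\omega=\top$ in $C^+$. For $x,y\in H$ define
\begin{align*}
x\cdot y&=\begin{cases} xy&\text{if }\deg(xy)\le h,\\ t'_{p-\deg(xy)}&\text{otherwise},\end{cases}\\
x\cdot y'&=y'\cdot x=(x\Rightarrow y)',\\
x'\cdot y'&=\omega.
\end{align*}
In the second case of the first line we have $1\le p-\deg(xy)\le h$, so the value lies in $H'$. In $C^+$ we let $\bot$ be absorbing, and put $\top\cdot a=a\cdot\top=\top$ for $a\ne\bot$. Unlike in the usual rotation, a product of elements of $H$ can land in $H'$.

\begin{proposition}\label{prop:chains}
These definitions yield $p$-simple FL-algebras $\alg C^-$ and $\alg C^+$, in which $\neg a=a'$, and $x\to y=x\Rightarrow y$ for $x,y\in H$. The first is a model of $\lgc{IMTL}$, and the second is a totally ordered De Morgan monoid.
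\end{proposition}

\begin{proof}
Multiplication is commutative with unit $1$, and $\omega\cdot a=\omega$ for $a\in H\cup H'$. In $C^+$ a product is $\bot$ only if a factor is, so every triple involving $\bot$ or $\top$ associates. For the other triples let $x,y,z\in H$.
\begin{itemize}
\item By \eqref{eq:tops} we have $t_j'\cdot z=t'_{j-\deg z}$ for all $j\le h$. By induction, if $x_1,\dots,x_q\in H$ have total degree $n$, then
\begin{equation}\label{eq:long}
(\cdots(x_1\cdot x_2)\cdots)\cdot x_q=\begin{cases}x_1\cdots x_q\ \text{(computed in $G$)}&\text{if }n\le h,\\ t'_{p-n}&\text{if }n>h.\end{cases}
\end{equation}
The value does not depend on the order of the factors. This settles the triples without primed entries.
\item We have $x\cdot(y\cdot z')=(xy\Rightarrow z)'=y\cdot(x\cdot z')$. This is also $(x\cdot y)\cdot z'$: by definition if $\deg(xy)\le h$, and otherwise because both are $\omega$.
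\item A product with a primed factor lies in $H'\cup\{\omega\}$. So a triple with at least two primed entries has product $\omega$, however it is bracketed.
\end{itemize}

Next we show that the relation $a\cdot b\le c'$ is invariant under all permutations of $a,b,c$.
\begin{itemize}
\item If $a,b,c\in H$ have total degree $n$, the relation is equivalent to $n\ge p$ in $C^-$ and to $n\le p$ in $C^+$. Indeed, if $\deg(ab)\le h$, then $n<p$, and the relation fails in $C^-$ and holds in $C^+$. Otherwise it says that $c\le t_{p-\deg(ab)}$.
\item If the entries are $x,y,z'$, each of the conditions $x\cdot y\le z$, $x\cdot z'\le y'$ and $y\cdot z'\le x'$ is equivalent to $xy\le z$ in $G$. For the first one, note that when $\deg(xy)>h$ both inequalities hold in the case of $C^-$ and both fail in the case of $C^+$.
\item If the entries lie in $H\cup H'$ and at least two are primed, the relation always holds in $C^-$ and always fails in $C^+$.
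\item In $C^+$ the relation holds if some entry is $\bot$. It fails if no entry is $\bot$ and some entry is $\top$.
\end{itemize}
Consequently $a\cdot b\le c$ iff $a\cdot c'\le b'$ iff $b\le(a\cdot c')'$. So multiplication is residuated, with $a\to c=(a\cdot c')'$. This gives the stated formulas for $\neg$ and $\to$.

The bounds of $\alg C^-$ are $0$ and $1$. Its coatom is $t_1$, and $t_1^p=0$ by \eqref{eq:long}, so it is $p$-simple. In $\alg C^+$ the only element below $1$ is $\bot$, so this algebra is $p$-simple and satisfies $a\le a^2$.
\end{proof}

From now on products are computed in $\alg C^\pm$.

\subsection{Generating the element $t_1$}

The \L ukasiewicz chain with $p+1$ elements is generated by each element other than its bounds. The same Euclidean argument applies here, and it is our reason for taking $p$ prime.

\begin{lemma}\label{lem:euclid}
In either chain, let $x\in(H\cup H')-\{0,1\}$. There is a sequence $x=x_0,\dots,x_q=t_1$ in $(H\cup H')-\{0,1\}$, with $q\le p$, such that each $x_{l+1}$ equals $\neg(x_l^{\,j})$ for some $1\le j<p$.
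\end{lemma}

\begin{proof}
If $x\in H'$, we first pass to $\neg x$. Now let $x\in H$ have degree $i\ge 1$, and let $j=\lfloor(p-1)/i\rfloor$. Then $1\le p-ji\le i\le h$, so $ji>h$, and \eqref{eq:long} gives $\neg(x^j)=t_{p-ji}$. If $i=1$ this is $t_1$. If $i>1$, then $i$ does not divide $p$, so $p-ji<i$ and we repeat the step.
\end{proof}

\section{Pinching a direct product}\label{sec:pinch}

We now combine $\alg C^-$ with a second algebra. We start from the direct product and remove some elements near the unit, so that the result is simple.

\subsection{The construction}

Let $\alg E$ be a bounded FL-algebra, and let $d\in E$ satisfy
$$\top d\top=d\qquad\text{and}\qquad d^{\,p-5}=\bot.$$
In $\alg E\times\alg C^-$ consider the element $\delta=(d,t_1)$ and the set
$$B=\{x:x\ge 1\}\cup\{x:x\le\delta\}.$$
This set is closed under binary joins. It is closed under products, because a product with a factor below $\delta$ is below $\delta$. For every $x\in E\times C^-$ there is a greatest element of $B$ below $x$, namely
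$$\sigma(x)=\begin{cases}x&\text{if }x\ge1,\\ x\land\delta&\text{otherwise.}\end{cases}$$
Hence $B$ is a residuated lattice with the inherited join, product and unit. Its meet and divisions are obtained by applying $\sigma$ to those of $\alg E\times\alg C^-$. With the constant $0=(0^{\alg E}\land d,0)$ we obtain an FL-algebra $\alg B$, the \emph{pinched product} determined by $\alg E$, $d$ and $p$. We write $\alg B^\bullet$ for the same residuated lattice with the constant $(0^{\alg E}\land d,t_1)$ instead.

Let $\pi\colon B\to E$ and $\rho\colon B\to C^-$ be the projections. We call $x\in B$ \emph{proper} if $0<\rho(x)<1$, and we write $\hat s=(d,s)$ for $0<s<1$ in $\alg C^-$.

\begin{lemma}\label{lem:rho}
Let $\alg D=\alg B$ and let $\gamma$ be the identity map, or let $\alg E$ be commutative, $\alg D=\alg B_{\neg\neg}$ and $\gamma=\neg\neg$. Let $1_D$ be the unit and $\bot_D$ the least element of $\alg D$.
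\begin{enumerate}
\item Let $x,y\in B$. If $\rho(x)>\rho(y)$, then $\rho(x\to y)=\rho(x)\to\rho(y)$. If $\rho(x)\le\rho(y)$ and $x\not\le y$, then $\rho(x\to y)=t_1$.
\item If $x\in B$ is proper, then $\rho(\gamma(x))=\rho(x)$. All the elements $\hat s$ belong to $D$. Also, $\rho(\bot_D)=0$ and $\rho(1_D)=1$.
\item Let $x\in D$. If $\rho(x)=1$, then $x\ge 1_D$; otherwise $x^p=\bot_D$ in $\alg D$. Hence $\alg D$ is $p$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In both cases the residual computed in the direct product is not above $1$. So $\sigma$ replaces its second coordinate by $(\rho(x)\to\rho(y))\land t_1$.

(2) By (1), if $x$ is proper, then $\rho(\neg x)=\neg\rho(x)$, and $\neg x$ is proper. Applying this twice gives the first claim. Since $\hat s$ is the greatest element of $B$ with second coordinate $s$, it follows that $\gamma(\hat s)=\hat s$. The remaining claims follow from $\bot_D\le0^{\alg B}$ and $1_D\ge(1,1)$.

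(3) If $\rho(x)=1$, then $x\not\le\delta$, so $x\ge(1,1)$ and $x=\gamma(x)\ge 1_D$. Otherwise $x\le\delta$, and $\delta^p=(\bot,0)$ in $\alg B$. Finally, $\alg D$ is nontrivial by (2).
\end{proof}

\begin{example}\label{ex:iul}
Let $\alg E$ be the commutative residuated chain $\bot<f<d<1<\top$ given by
$$ff=fd=dd=\bot,\qquad \top f=\top d=d,\qquad\top\top=\top,\qquad 0^{\alg E}=f.$$
Multiplication is monotone. It is associative because a product of three elements of $\{f,d,\top\}$ is $\top$, $d$ or $\bot$ according as none, one, or at least two of the factors lie in $\{f,d\}$. In $\alg B$ we have $\neg(a,s)=(d,\neg s)$ for all proper $(a,s)$, and
$$\neg(\top,1)=(\bot,0),\quad \neg(1,1)=(f,0),\quad \neg(d,0)=\delta,\quad\neg(f,0)=(1,1),\quad\neg(\bot,0)=(\top,1).$$
Therefore $\alg B_{\neg\neg}$ is the chain
$$(\bot,0)<(f,0)<\{\hat s:0<s<1\}<(1,1)<(\top,1).$$
It is a non-integral model of $\lgc{IUL}$.
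\end{example}

\subsection{Preservation of refutations}

The map $\pi$ need not be a homomorphism. For a suitable choice of $\alg E$, however, it is close enough to one that short formulas cannot detect the difference.

\begin{proposition}\label{prop:refute}
Let $\alg A$ be a bounded FL-algebra that refutes each member of a finite set $\Gamma$ of formulas. There is a pinched product $\alg B$ such that:
\begin{enumerate}
\item $\alg B$ satisfies each of $\lgc e,\lgc i,\lgc o$ that $\alg A$ satisfies;
\item $\alg B$ and $\alg B^\bullet$ refute each member of $\Gamma$;
\item if $\alg A$ is a model of $\lgc{InFL_e}$, then $\alg B_{\neg\neg}$ refutes each member of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|\varphi|$ be the number of occurrences of variables, constants and connectives in $\varphi$. Let $\varphi^\circ$ be obtained by placing $\neg\neg$ in front of every subformula of $\varphi$. Choose $\ell\ge1$ with $\ell\ge|\varphi^\circ|$ for all $\varphi\in\Gamma$, and take $p\ge\ell+6$.

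Let $E$ be the set of sequences $a_0\le a_1\le\dots\le a_\ell$ in $A$, with pointwise lattice operations and
$$(ab)_n=\bigvee_{i+j=n}a_ib_j,\qquad (a\back b)_j=\bigwedge_{i\le\ell-j}a_i\back b_{i+j},\qquad (b/a)_j=\bigwedge_{i\le\ell-j}b_{i+j}/a_i.$$
These sequences are again nondecreasing. The product is associative because multiplication in $\alg A$ distributes over joins. Residuation holds because $ab\le c$ means that $a_ib_j\le c_{i+j}$ whenever $i+j\le\ell$. Taking the constant sequences $1$ and $0$ as constants, we obtain a bounded FL-algebra $\alg E$. We identify $\alg A$ with its subalgebra of constant sequences.

The element $d=(\bot,\top,\dots,\top)$ satisfies $\top d\top=d$ and $d^{\,\ell+1}=\bot$, so it determines a pinched product $\alg B$. Each of $\lgc e,\lgc i,\lgc o$ passes from $\alg A$ to $\alg E$, and from $\alg E$ to $\alg B$. This proves (1).

Let $\varepsilon=(\bot,1,\dots,1)$. For every $a\in E$,
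$$\varepsilon a=a\varepsilon=(\bot,a_0,\dots,a_{\ell-1})\le a\land d.$$
Write $a\approx_i b$ if $\varepsilon^ia\le b$ and $\varepsilon^ib\le a$. Since $\varepsilon$ is central and below $1$, if $a\approx_i\tilde a$ and $b\approx_j\tilde b$, then $a*b\approx_{i+j}\tilde a*\tilde b$ for each binary operation $*$ of $\alg E$. For example,
$$\tilde a\,\varepsilon^{i+j}(a\back b)\le\varepsilon^ja(a\back b)\le\varepsilon^jb\le\tilde b$$
shows that $\varepsilon^{i+j}(a\back b)\le\tilde a\back\tilde b$. Moreover, $a\approx_ib\approx_jc$ implies $a\approx_{i+j}c$, and $\pi(\sigma(a,s))\approx_1a$ for all $(a,s)\in E\times C^-$.

Given an assignment $g$ in $\alg A$, let $\tilde g$ assign $(g(z)\land d,0)$ to each variable $z$. The preceding observations give, by induction on $\varphi$,
$$\pi(\tilde g(\varphi))\approx_{|\varphi|}g(\varphi),$$
whether $\tilde g(\varphi)$ is computed in $\alg B$ or in $\alg B^\bullet$. If $|\varphi|\le\ell$ and $\tilde g(\varphi)\ge1$, we obtain $(\bot,\dots,\bot,1)=\varepsilon^\ell\le g(\varphi)$, and so $1\le g(\varphi)$ in $\alg A$. Thus $\alg B$ and $\alg B^\bullet$ refute every formula of length at most $\ell$ that $\alg A$ refutes. This proves (2).

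For (3), let $\varphi\in\Gamma$. Since $\alg A$ is involutive, it refutes $\varphi^\circ$, and hence so does $\alg B$. By (F3), the value of $\varphi^\circ$ at $x_1,\dots,x_n$ in $\alg B$ is the value of $\varphi$ at $\neg\neg x_1,\dots,\neg\neg x_n$ in $\alg B_{\neg\neg}$. If this value is not above $1$, it is not above $\neg\neg1$ either.
\end{proof}

\section{Coding arithmetic}

We now locate the structure $\mathcal N=(\NN,0,1,+,\circ)$ inside the algebras of the last two sections, and turn statements about it into axioms.

\subsection{Seeds}

Consider the following terms, in which $v$ is a parameter:
\begin{gather*}
\tau_j=v^{p-j}\to v^p\quad(1\le j\le5),\qquad \mathsf{zero}=\tau_1,\qquad\mathsf{one}=\tau_5\to\tau_3\tau_3,\\
y\oplus z=\tau_5\to y(\tau_1\to z\tau_5),\qquad y\odot z=\tau_1\to yz.
\end{gather*}
For an element $c$ of an FL-algebra, let
$$N(c)=\{y:\ \tau_5(c)\to\tau_2(c)\tau_4(c)<y\le\tau_1(c)\}.$$

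\begin{definition}
An element $c$ is a \emph{seed} if, for $v=c$, the terms $\mathsf{zero},\mathsf{one},\oplus,\odot$ define on $N(c)$ a structure isomorphic to $\mathcal N$. An algebra \emph{codes arithmetic with defect $k$} if it is $p$-simple and there is a finite set $T$ of terms in one variable with the following property: for all but at most $k$ elements $a$, there is $\tau\in T$ such that $\tau(a)$ is a seed.
\end{definition}

Being a seed does not depend on the interpretation of $0$.

\begin{proposition}\label{prop:codechains}
The chains $\alg C^-$ and $\alg C^+$ code arithmetic with defect $2$ and $4$, respectively. If the constant $0$ is reinterpreted as $t_1$, both code arithmetic with defect $0$.
\end{proposition}

\begin{proof}
By \eqref{eq:long}, $\tau_j(t_1)=t_j'\to0=t_j$. Put $a_r=[1,r]$. Since $h\ge6$, the rules \eqref{eq:G} hold in both chains. For $r,s\in\NN$ they give
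\begin{equation}\label{eq:arith}
\begin{gathered}
t_5\to t_2t_4=a_\infty,\qquad t_5\to t_3t_3=a_1,\qquad t_1\to a_ra_s=a_{r\circ s},\\
t_1\to a_st_5=[5,s],\qquad t_5\to a_r[5,s]=a_{r+s}.
\end{gathered}
\end{equation}
Hence $N(t_1)=\{a_r:r\in\NN\}$, and the map $r\mapsto a_r$ shows that $t_1$ is a seed. Let $T$ consist of all composites of at most $p$ of the terms $\neg(v^j)$, $1\le j<p$. By Lemma \ref{lem:euclid}, the only possible exceptions are $0$, $1$ and, in $\alg C^+$, the two bounds. For the last assertion take $T=\{0\}$.
\end{proof}

\begin{proposition}\label{prop:codepinch}
Let $\alg D$ be $\alg B$ or $\alg B_{\neg\neg}$, as in Lemma \ref{lem:rho}. Then $\alg D$ is infinite and codes arithmetic with defect $2$. If it is not integral, it does so with defect $1$. The terms in $T$ can be chosen without $0$. The algebra $\alg B^\bullet$ codes arithmetic with defect $0$.
\end{proposition}

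\begin{proof}
We use Lemma \ref{lem:rho} throughout; in particular, $\alg D$ is $p$-simple.

Suppose that $y\in D$ and $\rho(y)=t_1$, and let $1\le j\le5$. Since $y\le\delta$ and $d^{\,p-5}=\bot$, the power $y^{p-j}$ computed in $\alg B$ is $(\bot,t_j')$. Therefore, in $\alg D$,
\begin{equation}\label{eq:hats}
\tau_j(y)=\gamma(\bot,t_j')\to\bot_D=(\bot,t_j')\to\bot_D=\sigma(\top,t_j)=\hat t_j.
\end{equation}
In particular $\tau_1(y)=\delta$, and $\tau_j(\delta)=\hat t_j$.

Next let $a,b,c\in C^-$ be such that $a$, $b$, $c$, $bc$ and $a\to bc$ all differ from $0$ and $1$. The product $\hat b\hat c$ in $\alg D$ is $(e,bc)$ for some $e\ge d^2$. Since $d\to e\ge d$, we get
$$\hat a\to\hat b\hat c=\sigma(d\to e,\,a\to bc)=(d,\,a\to bc).$$
So the equalities \eqref{eq:arith} remain true in $\alg D$ when every element is given a hat. As $N(\delta)=\{y:\hat a_\infty<y\le\hat t_1\}=\{\hat a_r:r\in\NN\}$, the element $\delta$ is a seed.

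By \eqref{eq:hats}, it remains to reach from a given $x\in D$ an element with second coordinate $t_1$, using one of finitely many terms.
\begin{itemize}
\item Let $x$ be proper. If $\rho(x)^j\ne0$, where $j\geq 1$, then $\rho(x^j\to x^p)=\neg(\rho(x)^j)$. So we can follow the sequence of Lemma \ref{lem:euclid} in the second coordinate, using a composite of at most $p$ of the terms $v^j\to v^p$, $1\le j<p$.
\item If $\rho(x)=1$ and $x\ne1_D$, then $x>1_D$, and so $\rho(x\to1_D)=t_1$.
\item If $\rho(x)=0$ and $x\ne\bot_D$, then $\rho(x\to x^p)=\rho(x\to\bot_D)=t_1$.
\end{itemize}
Only $1_D$ and $\bot_D$ are left. If $\alg D$ is not integral, then its top element $\bot_D\to\bot_D$ falls under the second case, so that only $1_D$ is left. Finally, in $\alg B^\bullet$ the closed term $\tau_1(0)$ has value $\delta$, by \eqref{eq:hats}.
\end{proof}

\subsection{From universal sentences to axioms}

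The next lemma combines two known devices: the elimination of negation in discriminator varieties \cite{Mc75}, and the translation of positive universal sentences into equations \cite{Ga04}. Without commutativity the latter involves infinitely many conjugates, which we avoid by means of two additional axioms.

\begin{lemma}\label{lem:axiom}
Given $p$, a formula $\varphi$ and a universal first-order sentence $\Phi$, one can compute a formula $\alpha$ with the following property. An s.i.\ FL-algebra validates $\alpha$ iff it validates $\varphi$, or it is $p$-simple and satisfies $\Phi$. If $0$ occurs in neither $\varphi$ nor $\Phi$, it does not occur in $\alpha$.
\end{lemma}

\begin{proof}
Let $s\leftrightarrow t=(s\back t)\land(t\back s)\land1$; this equals $1$ iff $s=t$. Among nontrivial algebras, $p$-simplicity is expressed by the positive universal sentence
$$\forall x\,\forall z\ \big(x\land1=1\ \text{ or }\ (x\land1)^p\le z\big).$$
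In a $p$-simple algebra, $s\ne t$ is equivalent to $\forall z\,((s\leftrightarrow t)^p\le z)$. We push the negations of $\Phi$ down to its atoms and make this replacement, each time with a new variable. In this way we compute a positive universal sentence $\Psi$ that holds in a nontrivial algebra iff the algebra is $p$-simple and satisfies $\Phi$.

In the matrix of $\Psi$, replace each equation $s=t$ by $s\leftrightarrow t$, and replace conjunction and disjunction by $\land$ and $\lor$. This gives a term $\theta\le1$. If $\Psi$ holds, then $\theta$ is identically $1$. The converse holds in every algebra in which $1$ is join irreducible. Now let $u=\varphi\land1$ and
$$\kappa(y,z)=(zw\back wz)\land(zw/wz)\land1,\qquad\text{where }w=(y\land1)^p.$$
Note that $\kappa(y,z)=1$ iff $w$ commutes with $z$. After renaming variables so that those of $u$, of $\theta$ and of $\kappa(y,z)$ are disjoint, we put
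$$\alpha=\kappa(u,z)\land(u\lor\kappa(y,z))\land(u\lor\theta).$$
If $\varphi$ is valid, then $u$ is identically $1$, and $\alpha$ is valid. In a $p$-simple algebra $w$ is $1$ or $\bot$, so $\kappa$ is identically $1$. If $\Phi$ holds there as well, then again $\alpha$ is valid.

For the converse, let $\alg A$ be s.i. For $a<1$ put $P_a=\{b\le1:a\lor b=1\}$.

\emph{Claim. If $a^p$ is central and $P_a$ contains all values of $\kappa$, then $P_a=\{1\}$.}

The set $P_a$ is closed upwards in $A^-$. It is closed under products, since $(a\lor b)(a\lor c)\le a\lor bc$ for $a,b,c\le1$. Let $b\in P_a$, $z\in A$ and $c=\kappa(b,z)$. Then
$$zb^pc\le b^pz\le bz\qquad\text{and}\qquad cb^pz\le zb^p\le zb.$$
So the two conjugates of $b$ by $z$ lie above $b^pc$ and $cb^p$, which belong to $P_a$. Thus $P_a$ is a normal filter. The set $F=\{b\le1:b\ge a^j\text{ for some }j\}$ is also a normal filter, because the powers of $a^p$ are central. If $b\in P_a$, then $b\lor a^j=1$ for all $j$, by the inequality used above for products. Hence $P_a\cap F=\{1\}$. Since $F\ne\{1\}$ and $\alg A$ is s.i., (F2) gives $P_a=\{1\}$, as claimed.

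Suppose that $\alg A$ validates $\alpha$ and refutes $\varphi$, and let $a<1$ be a value of $u$. Then $a^p$ is central, and $P_a$ contains all values of $\kappa$ and $\theta$. By the claim, $\kappa$ and $\theta$ are identically $1$. The claim now applies to every $a<1$, and shows that $1$ is join irreducible. Therefore $\Psi$ holds in $\alg A$.
\end{proof}

\subsection{The reduction}

Let $X$ and $Y$ be the sets of those $m\in\NN$ for which the $m$-th Turing machine, on input $m$, halts with output $1$ and with output $0$, respectively. These disjoint sets are $\Sigma^0_1$-complete, and no decidable set contains $X$ and is disjoint from $Y$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, each is the projection of the set of zeros in $\NN$ of an integer polynomial.

Since $1+(x_1\circ\dots\circ x_n)=(1+x_1)\cdots(1+x_n)$, every integer polynomial is the difference of two term functions of $\mathcal N$. So there are equations $E_X(y,\bar u)$ and $E_Y(y,\bar w)$ in the language of $\mathcal N$ such that
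$$m\in X\iff\mathcal N\models\exists\bar u\,E_X(m,\bar u),\qquad m\in Y\iff\mathcal N\models\exists\bar w\,E_Y(m,\bar w).$$
Let $\Theta$ be the universal closure of the conjunction of
\begin{gather*}
0+1=1,\qquad x+0=x,\qquad x+(y+1)=(x+y)+1,\\
x\circ0=x,\qquad x\circ(y+1)=((x\circ y)+x)+1,\qquad\text{not}\,\big(E_X(y,\bar u)\text{ and }E_Y(y,\bar w)\big).
\end{gather*}
Define numerals by $\underline0=0$ and $\underline{m+1}=\underline m+1$. Let $\Theta_m$ be the conjunction of $\Theta$ with the universal sentence saying that $E_Y(\underline m,\bar w)$ has no solution. By induction, $m\mapsto\underline m$ is a homomorphism from $\mathcal N$ to any model of $\Theta$, so it carries solutions of equations to solutions. Consequently:
\begin{enumerate}
\item[(a)] if $m\notin Y$, then $\mathcal N\models\Theta_m$;
\item[(b)] if $m\in Y$, then $\Theta_m$ has no model;
\item[(c)] if $n\in X$, then $\Theta$ implies $\Theta_n$, and hence every $\Theta_m$ implies $\Theta_n$.
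\end{enumerate}

\begin{proposition}\label{prop:reduction}
Let $\alg D$ code arithmetic with defect $k$, and let $\varphi$ be a formula. There is a computable sequence of formulas $\alpha_m$, $m\in\NN$, such that:
\begin{enumerate}
\item each $\alpha_m$ is valid in all algebras that validate $\varphi$, and in all $p$-simple algebras with at most $k$ elements;
\item if $m\notin Y$, then $\alg D$ validates $\alpha_m$;
\item if $m\in Y$, then every s.i.\ algebra that validates $\alpha_m$ validates $\varphi$ or has at most $k$ elements;
\item a logic is undecidable if it contains some $\alpha_m$ and has an s.i.\ model with more than $k$ elements that refutes $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_m(v)$ say that $N(v)$ contains $\mathsf{zero}$ and $\mathsf{one}$, that it is closed under $\oplus$ and $\odot$, and that the resulting structure satisfies $\Theta_m$. Membership in $N(v)$ is a quantifier-free condition, so $Q_m(v)$ is universal. Let $T$ be a set of terms witnessing the defect of $\alg D$, and let $\Phi_m$ be the sentence
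\begin{center}
for all distinct $x_0,\dots,x_k$, we have $Q_m(\tau(x_i))$ for some $i\le k$ and $\tau\in T$.
\end{center}
The disjunction over $i$ and $\tau$ is finite, so $\Phi_m$ has a universal prenex form. Let $\alpha_m$ be the formula that Lemma \ref{lem:axiom} assigns to $p$, $\varphi$ and $\Phi_m$.

The sentence $\Phi_m$ holds vacuously in algebras with at most $k$ elements. Together with subdirect decomposition, this gives (1). Among any $k+1$ distinct elements of $D$, one is sent to a seed by a term in $T$, so (2) follows from (a). If $m\in Y$, then by (b) no element of any algebra satisfies $Q_m$. So $\Phi_m$ says that there are at most $k$ elements, which gives (3).

Let $L$ be a logic as in (4). If $n\in X$, then $\Phi_m$ implies $\Phi_n$ by (c). So all s.i.\ models of $L$ validate $\alpha_n$, and $\alpha_n\in L$. If $n\in Y$, then $\alpha_n\notin L$ by (3). Thus $\{n:\alpha_n\in L\}$ contains $X$ and is disjoint from $Y$, and $L$ is undecidable.
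\end{proof}

When $\varphi$ is a variable we write $\beta_m$ for $\alpha_m$. In this case every s.i.\ algebra refutes $\varphi$.

\section{Undecidable properties}

We apply Proposition \ref{prop:reduction} first to chains, and then to arbitrary pinched products.

\subsection{Consistency}

An s.i.\ algebra has at least two elements, so an algebra of defect at most $1$ gives a reduction to the consistency problem.

\begin{theorem}\label{thm:consistency}
Let $\Lambda$ be a logic contained in $\lgc{IUL}$, in the logic of $\lgc{FL_{ec}}$-chains, or in the logic of $\lgc{FL_{ei}}$-chains. For example, $\Lambda$ may be $\lgc{FL}$, $\lgc{FL_e}$, $\lgc{FL_c}$, $\lgc{FL_{ec}}$, $\lgc{InFL_e}$ or $\lgc{UL}$.
\begin{enumerate}
\item The set of formulas $\psi$ such that $\Lambda+\psi$ is consistent is undecidable. It is $\Pi^0_1$-complete if $\Lambda$ is recursively enumerable.
\item There is a formula $\beta$ such that $\Lambda+\beta$ is consistent and all of its consistent extensions are undecidable.
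\end{enumerate}
\end{theorem}

\begin{proof}
The logic $\Lambda$ has a model that codes arithmetic with defect at most $1$. In the first case we take the chain of Example \ref{ex:iul} and use Proposition \ref{prop:codepinch}. In the other two we take $\alg C^+$ or $\alg C^-$, with $0$ reinterpreted as $t_1$, and use Proposition \ref{prop:codechains}. By Proposition \ref{prop:reduction}(2) and (3), $\Lambda+\beta_m$ is consistent iff $m\notin Y$. If $\Lambda$ is recursively enumerable, then so is the set of $\psi$ for which $\Lambda+\psi$ contains a variable. This proves (1). For (2), take $\beta=\beta_m$ with $m\notin Y$, and apply Proposition \ref{prop:reduction}(4).
\end{proof}

The formulas obtained from Example \ref{ex:iul} do not contain $0$, and any residuated lattice can be expanded to an FL-algebra. We therefore have the following.

\begin{corollary}
It is undecidable whether a finite set of equations holds in some nontrivial residuated lattice. The same is true for commutative residuated lattices and for commutative residuated chains.
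\end{corollary}

\subsection{Tabularity}

With weakening, consistency is decidable. Indeed, the two-element Boolean algebra $\alg 2$ is a subalgebra of every nontrivial model of $\lgc{FL_w}$, so an extension of $\lgc{FL_w}$ is consistent iff it has $\alg 2$ as a model. We now show that undecidability appears one step further down, at classical logic.

\begin{theorem}\label{thm:tabularity}
Let $\Lambda$ be a logic contained in $\lgc{IMTL}$ or in the logic of totally ordered De Morgan monoids. For example, $\Lambda$ may be $\lgc{FL_{ew}}$, $\lgc{MTL}$ or $\lgc{R^t}$. Then it is undecidable whether $\Lambda+\psi$ is tabular. If $\lgc{FL_w}\subseteq\Lambda\subseteq\lgc{IMTL}$, it is also undecidable whether $\Lambda+\psi$ is classical logic.
\end{theorem}

\begin{proof}
Take the formulas $\beta_m$ associated with $\alg C^-$ and $k=2$, or with $\alg C^+$ and $k=4$. If $m\in Y$, the s.i.\ models of $\Lambda+\beta_m$ have at most $k$ elements, so this logic is tabular. If $m\notin Y$, it has an infinite simple model, so it is not tabular.

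Let $\lgc{FL_w}\subseteq\Lambda\subseteq\lgc{IMTL}$ and $m\in Y$. The only two-element model of $\lgc{FL_w}$ is $\alg 2$, and it validates $\beta_m$ by Proposition \ref{prop:reduction}(1). So $\Lambda+\beta_m$ is classical logic.
\end{proof}

The logic $\lgc R$ is formulated without constants, in the language $\cdot,\land,\lor,\neg$, with $x\to y=\neg(x\cdot\neg y)$. Its axiomatic extensions correspond to the varieties of \emph{relevant algebras}, where $\psi$ counts as valid if $\psi\to\psi\le\psi$ holds. The reduct of a De Morgan monoid is a relevant algebra, and there this condition is equivalent to $1\le\psi$. Conversely, every finitely generated relevant algebra is the reduct of a De Morgan monoid. See \cite{MRW19} for these facts.

\begin{theorem}\label{thm:R}
It is undecidable whether $\lgc R+\psi$ is tabular.
\end{theorem}

\begin{proof}
Let $\beta_m$ be the formulas associated with $\alg C^+$ and $k=4$. Let $z_1,\dots,z_n$ be the variables of $\beta_m$, let $z_0$ be a new variable, and put $\eta=\bigwedge_{i=0}^n(z_i\to z_i)$. We obtain $\beta_m^*$ from $\beta_m$ by writing both divisions with $\to$, and replacing $1$ by $\eta$ and $0$ by $\neg\eta$.

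Let $m\in Y$. A De Morgan monoid that validates $\beta^*_m$ also validates $\beta_m$, since $z_0=1$ forces $\eta=1$. So every finitely generated model of $\lgc R+\beta_m^*$ is a subdirect product of algebras with at most four elements. The models of this logic therefore lie in a finitely generated variety, and the logic is tabular by J\'onsson's Lemma.

Let $m\notin Y$. In $\alg C^+$ we have $a\to a=1$ for all $a\notin\{\bot,\top\}$. Under a given assignment there are thus two possibilities. If $\eta=1$, then $\beta_m^*$ has the same value as $\beta_m$. Otherwise all of $z_0,\dots,z_n$ take values in $\{\bot,\top\}$, and $\beta_m^*$ is computed as $\beta_m$ is in the Boolean algebra $\{\bot,\top\}$. Both $\alg C^+$ and $\alg 2$ validate $\beta_m$, so the reduct of $\alg C^+$ validates $\beta_m^*$. In this reduct $t_1$ generates all the elements $a_r$. Hence the variety of models of $\lgc R+\beta_m^*$ is not locally finite, and the logic is not tabular.
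\end{proof}

\subsection{Recognizing an arbitrary logic}

From now on $\Lambda$ is a basic contraction-free logic. We call an extension $L$ of $\Lambda$ \emph{extreme} if $L=\Lambda$, or if $\Lambda$ has weakening and $L$ is inconsistent. If $L$ is extreme, one can decide whether $\Lambda+\psi=L$: by (F1) in the first case, and by evaluating $\psi$ in $\alg 2$ in the second. We show that no other finitely axiomatizable extension can be recognized.

\begin{theorem}\label{thm:rice}
Let $L=\Lambda+\varphi$ be an extension of $\Lambda$ that is not extreme. There is a computable sequence of formulas $\alpha_m$ such that $\Lambda+\alpha_m=L$ for $m\in Y$, while for $m\notin Y$ the logic $\Lambda+\alpha_m$ is undecidable and strictly contained in $L$.
\end{theorem}

\begin{proof}
Let $k=2$ if $\Lambda$ has weakening, and $k=1$ otherwise. We first find an infinite model $\alg D$ of $\Lambda$ that refutes $\varphi$ and codes arithmetic with defect $k$. Since $\varphi\notin\Lambda$, by (F1) some bounded model $\alg A$ of $\Lambda$ refutes $\varphi$. We apply Propositions \ref{prop:refute} and \ref{prop:codepinch} in three cases.
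\begin{itemize}
\item If $\Lambda$ has weakening, take $\Gamma=\{\varphi\}$. Let $\alg D=\alg B$, or $\alg D=\alg B_{\neg\neg}$ when $\Lambda=\lgc{InFL_{ew}}$. The latter algebra has the same bounds as $\alg B$, so it satisfies weakening.
\item If $\Lambda$ is $\lgc{FL_i}$ or $\lgc{FL_{ei}}$, take $\Gamma=\{\varphi\}$ and $\alg D=\alg B^\bullet$.
\item Otherwise $z\to1\notin\Lambda$. Replacing $\alg A$ by a direct product of two bounded models, we may take $\Gamma=\{\varphi,z\to1\}$. Let $\alg D=\alg B$, or $\alg D=\alg B_{\neg\neg}$ when $\Lambda=\lgc{InFL_e}$. Then $\alg D$ refutes $z\to1$, so it is not integral.
\end{itemize}

Let $\alpha_m$ be given by Proposition \ref{prop:reduction} for $\alg D$ and $\varphi$. By part (1) of that proposition, $\Lambda+\alpha_m\subseteq L$.

Let $m\in Y$. By part (3), an s.i.\ model of $\Lambda+\alpha_m$ that refutes $\varphi$ has at most $k$ elements. For $k=1$ this is impossible. For $k=2$ the model would be $\alg 2$, which validates $\varphi$ because $L$ is consistent. Hence $\Lambda+\alpha_m=L$.

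Let $m\notin Y$. By part (2), $\alg D$ is an infinite simple model of $\Lambda+\alpha_m$ that refutes $\varphi$. So $\Lambda+\alpha_m\ne L$, and this logic is undecidable by part (4).
\end{proof}

\begin{corollary}\label{cor:rice}
Let $\Lambda$ be a basic contraction-free logic, and let $\varphi$ be a formula.
\begin{enumerate}
\item The set $\{\psi:\Lambda+\psi=\Lambda+\varphi\}$ is decidable iff $\Lambda+\varphi$ is extreme.
\item The set $\{\psi:\varphi\in\Lambda+\psi\}$ is decidable iff $\Lambda+\varphi$ is extreme.
\item Let $\mathcal P$ be a set of extensions of $\Lambda$ whose finitely axiomatizable members are all decidable. Then $\{\psi:\Lambda+\psi\in\mathcal P\}$ is decidable iff all finitely axiomatizable members of $\mathcal P$ are extreme.
\end{enumerate}
\end{corollary}

\begin{proof}
Finitely many axioms can be replaced by their conjunction. So whenever the stated condition fails, Theorem \ref{thm:rice} reduces $Y$ to the set in question. Conversely, there are at most two extreme logics, and coincidence with each of them is decidable. This gives (1) and (3). For (2), the set contains all formulas if $\varphi\in\Lambda$, and it is the set in (1) if $\Lambda+\varphi$ is inconsistent.
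\end{proof}

Part (3) applies to tabularity, local tabularity, maximal consistency, the finite model property and decidability. Each of these holds for classical logic, and each implies decidability for finitely axiomatizable logics. For the last two properties and non-involutive $\Lambda$, undecidability also follows from Chagrov's results on superintuitionistic logics \cite[Chapter 17]{CZ97}. Proposition \ref{prop:refute} uses a nilpotent element below $1$ other than $\bot$, which cannot exist when $x\le x^2$ holds. Thus, although Theorems \ref{thm:consistency} and \ref{thm:tabularity} cover $\lgc{FL_c}$ and $\lgc{FL_{ec}}$, we leave open the classification of the recognizable extensions of these two logics.

\end{document}
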